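\documentclass[11pt]{article}
\usepackage[letterpaper,total={6in,9in}]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[sc,small]{titlesec}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\etal}{\emph{et al.}}
\newcommand{\po}{<_{\mathcal F}}

\title{\MakeUppercase{Simultaneous Embeddings and Universal Point Subsets of Linear Size}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every planar graph with $n\ge4$ vertices and every planar graph with at most $\lceil n/2\rceil+2$ vertices have straight-line crossing-free drawings on a common set of $n$ points. The previous bound was $\sqrt{n/2}$. The new bound is within a factor of two of the one asked for in the simultaneous embedding problem of Bra{\ss} \etal, which remains open. We also determine the order of the largest universal point subset for $n$-vertex planar graphs: for large $n$ its size is between $n/2$ and $0.98n$, where the previous lower bound was $\sqrt n$. Finally, when the mapping between two planar graphs is prescribed, we show that their drawings can always share $\Omega(\sqrt n)$ vertices, and sometimes only $O(n^{0.993})$.
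\end{abstract}

\section{Introduction}\label{sec:intro}

Throughout this paper a \emph{drawing} is a straight-line crossing-free drawing: the vertices are distinct points of the plane, and the edges are segments whose interiors meet no vertex and no other edge. A drawing is \emph{on} a point set $P$ if all its vertices are in $P$. A \emph{plane triangulation} is an embedded simple planar graph whose faces are all triangles. Every planar graph with at least three vertices can be made into one by adding edges.

Bra{\ss} \etal~\cite{brass} asked whether every two $n$-vertex planar graphs have drawings on a common set of $n$ points. Several quantitative forms of this question have been studied. One may make the second graph smaller, or ask that only some of the points be shared, or ask for points that are shared by all $n$-vertex planar graphs. To our knowledge, the best bound stated for each of these problems is of order $\sqrt n$~\cite{ups,utility,survey}.

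Dujmovi\'c~\cite{utility} derived such bounds from \emph{free sets}, which are sets of vertices that can be placed on any given points. This approach gives better bounds for special classes, for example $\Omega(n^{0.8})$ for graphs of bounded degree~\cite{dual}. It cannot give linear bounds in general, since Ravsky and Verbitsky~\cite{rv} showed that some planar graphs have only $O(n^{0.986})$ collinear vertices in any drawing.

We obtain linear bounds for all three problems. In place of a free set we use the leaves of a tree defined by a canonical ordering. About half of the vertices can be made leaves. They cannot be placed arbitrarily, but we show that they are flexible enough to carry a drawing of any other planar graph. This gives our main result, Theorem~\ref{thm:main}. We now introduce the tree and state the three lemmas on which our lower bounds rest.

Let $G$ be a plane triangulation with $n\ge4$ vertices, and let $a,b,c$ be its outer vertices in counterclockwise order. The other vertices are \emph{inner}. De Fraysseix \etal~\cite{dfpp} showed that $G$ has a \emph{canonical ordering} $\sigma=(v_1=a,v_2=b,v_3,\dots,v_n=c)$. This is an ordering for which there are paths $C_2=(a,b),C_3,\dots,C_n=(a,c,b)$ from $a$ to $b$ such that, for each $i\ge3$:
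\begin{itemize}[noitemsep]
\item the path $C_i$ and the edge $ab$ bound the outer face of $G[\{v_1,\dots,v_i\}]$;
\item the neighbours of $v_i$ that precede it in $\sigma$ form a subpath $(w_0,\dots,w_d)$ of $C_{i-1}$, with $d\ge1$, and $C_i$ is obtained from $C_{i-1}$ by replacing $w_1,\dots,w_{d-1}$ with $v_i$;
\item the triangles $w_{j-1}w_jv_i$, $1\le j\le d$, are faces of $G$, listed counterclockwise.
\end{itemize}
Every inner face of $G$ arises in this way. The directed edges $w_0v_i$ and $v_iw_d$ belong to the \emph{frame} of Bose \etal~\cite{untangle}, and we call them \emph{frame edges}. They are exactly the edges of $C_3,\dots,C_n$, directed from $a$ towards $b$.

Call $w_1,\dots,w_{d-1}$, in this order, the \emph{children} of $v_i$. This defines an ordered tree $T$ on $V(G)\setminus\{a,b\}$ with root $c$, the \emph{cover tree} of $\sigma$. A \emph{leaf} is a vertex of $T$ with no children. The first lemma is a consequence of known results on Schnyder woods~\cite{blm,bfm}; we include the short count.

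\begin{lem}\label{lem:leaves}
Every plane triangulation with $n\ge4$ vertices has, for some choice of $c$ among its outer vertices, a canonical ordering whose cover tree has at least $(n-2)/2$ leaves.
\end{lem}

We use three strict partial orders on the inner vertices of $G$. With $v_i$ and $w_0,\dots,w_d$ as above, they are the transitive closures of the following relations, where only pairs of inner vertices are considered:
\begin{align*}
v_i&<_s w_j &&\text{for } 1\le j\le d,\\
w_j&<_t v_i &&\text{for } 0\le j\le d-1,\\
u&\po v &&\text{for each frame edge directed from $u$ to $v$}.
\end{align*}
(They are acyclic by (P1)--(P3) in Section~\ref{sec:proofs}.) A \emph{layout} of a set $X$ of inner vertices is a pair of functions $s,t\colon X\to\mathbb R$ such that, for all $u,v\in X$,
\begin{align*}
u<_s v&\ \Longrightarrow\ s(u)<s(v),\\
u<_t v&\ \Longrightarrow\ t(u)<t(v),\\
u\po v&\ \Longrightarrow\ s(u)+t(u)<s(v)+t(v).
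\end{align*}
The orders here are always those of the whole graph, restricted to $X$. The layout has \emph{gap} $\delta>0$ if each of these inequalities holds with a difference of at least $\delta$.

Fix a counterclockwise triangle $ABC$. For $M>1$, let $\pi_M(s,t)$ be the point whose barycentric coordinates with respect to $ABC$ are proportional to $(M^{-t},M^{s},1)$.

\begin{lem}\label{lem:draw}
Let $(s,t)$ be a layout of all the inner vertices of $G$ with gap $\delta$, and let $M^\delta\ge4$. Placing $a,b,c$ at $A,B,C$ and each inner vertex $v$ at $\pi_M(s(v),t(v))$ gives a drawing of $G$ with its given embedding.
\end{lem}

Drawing a planar graph from three vertex orders is an idea of Schnyder~\cite{schnyder}. Bannister \etal~\cite{bcde} draw it from two traversals of a tree, with one coordinate stretched exponentially. Lemma~\ref{lem:draw} is in the same spirit. What matters for us is that it prescribes only partial orders, so that a graph has many layouts. The third lemma, which is the main new ingredient, exploits this freedom.

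Say that real functions $s,t$ on the nodes of an ordered rooted forest $F$ \emph{represent} $F$ if $s$ is strictly increasing in preorder and $t$ is strictly increasing in postorder.

\begin{lem}\label{lem:forest}
Let $F$ be an ordered rooted forest with $k$ nodes, and let $X$ be a set of inner vertices of $G$ that contains at least $k$ leaves of $T$. Then there are a layout $(s,t)$ of $X$ and an injection $\phi\colon V(F)\to X$ such that $s\circ\phi$ and $t\circ\phi$ represent $F$.
\end{lem}

\section{Proofs of the Key Lemmas}\label{sec:proofs}

Traverse $T$ depth first, visiting children in order, and number the entries to and exits from vertices by $1,2,\dots,2n-4$. Let $\lambda(v)<\rho(v)$ be the entry and exit times of $v$. Thus $\lambda$ gives the preorder and $\rho$ the postorder of $T$. Say that $u$ is \emph{left of} $v$ if $\rho(u)<\lambda(v)$.

Each internal vertex of the path $C_i$ is left of the next one. This is vacuous for $C_n$, and it passes from $C_i$ to $C_{i-1}$ because $v_i$ is replaced by its children. Hence a frame edge between inner vertices is directed from left to right. It follows that, for inner vertices $u$ and $v$:
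\begin{enumerate}[noitemsep,leftmargin=3em]
\item[(P1)] if $u<_s v$, then $\lambda(u)<\lambda(v)$ and $u$ comes after $v$ in $\sigma$;
\item[(P2)] if $u<_t v$, then $\rho(u)<\rho(v)$ and $u$ comes before $v$ in $\sigma$;
\item[(P3)] if $u\po v$, then $\rho(u)<\lambda(v)$.
\end{enumerate}
Indeed, each generating pair is a frame edge or a parent and child, for which these statements are immediate, and all the conclusions are transitive.

We also use a standard criterion.
\begin{enumerate}[leftmargin=3em]
\item[($*$)] If the vertices of a plane triangulation are placed so that the outer triangle and all inner faces are non-degenerate and keep their counterclockwise orientation, then the result is a drawing with the given embedding.
\end{enumerate}
To see this, add the winding numbers of the inner faces around a point. The inner edges cancel, so the face triangles have disjoint interiors and tile the outer triangle. The two triangles at an inner edge lie on opposite sides of it, and the triangles at an inner vertex surround it. So no other triangle touches that vertex or the interior of that edge.

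\begin{proof}[Proof of Lemma~\ref{lem:leaves}]
A \emph{Schnyder wood}~\cite{schnyder} partitions the inner edges into three trees. Each tree spans the inner vertices and one outer vertex, its root, and is directed towards that root. At an inner vertex the three outgoing edges bound three sectors, and the incoming edges of each tree lie in the sector bounded by the outgoing edges of the other two. We use two known facts. Every plane triangulation has a Schnyder wood with no counterclockwise directed cycle~\cite{odm,felsner}. Each tree of a Schnyder wood is the cover tree of a canonical ordering that ends at its root~\cite{fo,badent}.

Take a wood with no counterclockwise cycle. Three of the $2n-5$ inner faces contain an outer edge. In each of these, both inner edges leave the inner vertex, so one runs clockwise around the face and the other counterclockwise. Among the other $2n-8$ faces, let $f_j$ be the number with exactly $j$ clockwise edges. Then $f_0=0$. Every inner edge is clockwise in one of its faces and counterclockwise in the other, so $3f_3+f_2-f_1=0$. Therefore $4f_3\le f_1+f_3\le 2n-8$, and at least
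\[
(2n-5)-(n/2-2)=3(n-2)/2
\]
inner faces are not directed cycles.

Each such face has a vertex at which both of its edges are outgoing. The face then fills a whole sector at this vertex, so the vertex is a leaf of the third tree. Different faces give different sectors. The three trees thus have at least $3(n-2)/2$ leaves in total, and one of them has at least $(n-2)/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:draw}]
Give $a,b,c$ the vectors $(1,0,0)$, $(0,1,0)$, $(0,0,1)$, and give an inner vertex $v$ the vector $(M^{-t(v)},M^{s(v)},1)$. Consider an inner face $w_{j-1}w_jv_i$, and let $\alpha,\beta,\gamma$ be the vectors of its vertices, in this order. By ($*$) it is enough to prove that $\det(\alpha,\beta,\gamma)>0$.

The only outer vertices that can appear are $w_{j-1}=a$, $w_j=b$ and $v_i=c$. In particular $\alpha_1\beta_2\gamma_3>0$. We claim that
\[
\alpha_1\beta_2\ge4\alpha_2\beta_1,\qquad
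\alpha_1\gamma_3\ge4\alpha_3\gamma_1,\qquad
\beta_2\gamma_3\ge4\beta_3\gamma_2 .
\]
Each inequality involves two vertices. If one of them is outer, then the right side is zero. Otherwise the ratio of the two products is $M$ raised to the power
\[
(s+t)(w_j)-(s+t)(w_{j-1}),\qquad t(v_i)-t(w_{j-1}),\qquad s(w_j)-s(v_i),
\]
respectively. These exponents are at least $\delta$, because $w_{j-1}\po w_j$, $w_{j-1}<_t v_i$ and $v_i<_s w_j$. This proves the claim. Consequently each of the three negative terms of the determinant has absolute value at most $\alpha_1\beta_2\gamma_3/4$, and the determinant is positive.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:forest}]
A strictly increasing real function on a subset of a finite poset extends to a strictly increasing function on the whole poset. One can add the elements one at a time, since by transitivity the values already assigned below an element are smaller than those already assigned above it.

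We use induction on $k$. If $k=0$, then $(\lambda,\rho)$ is a layout by (P1)--(P3). Let $k\ge1$. In both cases below, $N$ is a sufficiently large number, chosen last.

\medskip\noindent\emph{Case 1: $F$ has more than one tree.}
Write $F$ as a forest $F_1$ followed by a forest $F_2$, with $k_1\ge1$ and $k_2\ge1$ nodes. Let $y$ be the $k_1$-th leaf in $X$ from the left, and let $\theta=\rho(y)+1/2$. Partition $X$ into
\begin{align*}
L&=\{v\in X:\rho(v)<\theta\},\\
Z&=\{v\in X:\lambda(v)<\theta<\rho(v)\},\\
R&=\{v\in X:\theta<\lambda(v)\}.
\end{align*}
Then $L$ contains $k_1$ leaves and $R$ contains at least $k_2$. Apply induction to $F_1$ and $L$, and to $F_2$ and $R$. This gives layouts $(s_1,t_1)$ of $L$ and $(s_2,t_2)$ of $R$, and two injections whose union we take as $\phi$.

Each vertex of $Z$ receives one coordinate from each side. Extend $s_1$ to $L\cup Z$ so that it increases along $<_s$, and extend $t_2$ to $Z\cup R$ so that it increases along $<_t$. Put
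\[
(s,t)=
\begin{cases}
(s_1,\ t_1)&\text{on }L,\\
(s_1,\ t_2+N)&\text{on }Z,\\
(s_2+N,\ t_2+N)&\text{on }R.
\end{cases}
\]
We check that this is a layout.
\begin{itemize}
\item Let $u<_s v$. If both are in $L\cup Z$, or both are in $R$, then $s(u)<s(v)$ by construction. Otherwise (P1) gives $u\in L\cup Z$ and $v\in R$, so $s(u)<s(v)$ for large $N$.
\item Let $u<_t v$. If both are in $L$, or both are in $Z\cup R$, then $t(u)<t(v)$ by construction. Otherwise (P2) gives $u\in L$ and $v\in Z\cup R$, so $t(u)<t(v)$ for large $N$.
\item Let $u\po v$. If both are in $L$, or both are in $R$, the required inequality holds by induction. Otherwise note that $u\in L$ or $v\in R$, by (P3). The coefficient of $N$ in $s+t$ is $0$ on $L$, $1$ on $Z$ and $2$ on $R$. It is therefore larger at $v$ than at $u$.
\end{itemize}
For large $N$, both $s$ and $t$ are smaller at every vertex of $L$ than at every vertex of $R$. Since $F_1$ precedes $F_2$ in both preorder and postorder, $s\circ\phi$ and $t\circ\phi$ represent $F$.

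\medskip\noindent\emph{Case 2: $F$ is a single tree, with root $r$.}
Let $y$ be the leaf in $X$ that is last in $\sigma$. Let $D$ be the set of vertices of $X$ that precede $y$ in $\sigma$, and let $U=X\setminus D$. The set $D$ contains at least $k-1$ leaves. Apply induction to $F-r$ and $D$ to obtain a layout $(s,t)$ of $D$ and an injection $\phi$, and set $\phi(r)=y$.

Extend $s+t$ from $D$ to a function $x$ on $X$ that increases along $\po$. For $v_i\in U$, where $i$ is the index in $\sigma$, put
\[
s(v_i)=x(v_i)/2-iN,\qquad t(v_i)=x(v_i)/2+iN .
\]
Then $s+t=x$ on $X$, so the condition for $\po$ holds. Suppose that $u<_t v$ and that $u$ and $v$ are not both in $D$. By (P2), $v$ is in $U$, and $u$ is either in $D$ or is a vertex of $U$ with smaller index. Hence $t(u)<t(v)$ for large $N$. The condition for $<_s$ follows from (P1) in the same way.

Finally, for large $N$, $s(y)$ is smaller than all values of $s$ on $D$, and $t(y)$ is larger than all values of $t$ on $D$. Since $r$ is first in preorder and last in postorder, $s\circ\phi$ and $t\circ\phi$ represent $F$.
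\end{proof}

\section{Vertices in Convex Position}\label{sec:convex}

The simplest way to place the leaves is on a convex curve. For a given $n$, let
\[
M=4^{2n}\qquad\text{and}\qquad q_j=\pi_M(j,j)\quad(j=1,2,\dots,n).
\]
The barycentric coordinates $(\xi_1,\xi_2,\xi_3)$ of these points satisfy $\xi_1\xi_2=\xi_3^2$. So the points lie on an arc of a conic and are in convex position. They depend only on $n$.

Di Giacomo \etal~\cite{dlm} showed that $n^{1/3}$ vertices of a planar graph can be placed on any given one-sided convex point set, and Angelini \etal~\cite{ups} placed $\sqrt n$ vertices on a particular one. The closest earlier construction is due to Eppstein~\cite{eppstein}. He uses a canonical ordering to draw a plane graph so that a given smooth convex curve crosses every face. His drawing puts the leaves close to the curve, at positions that depend on the graph. We need positions that are fixed in advance.

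\begin{lem}\label{lem:convex}
Let $G$ be a plane triangulation with at least $4$ and at most $n$ vertices, and let $y_1,\dots,y_k$ be some of the leaves of a cover tree of $G$, listed from left to right. Then $G$ has a drawing, with its given embedding, in which $a,b,c$ are at $A,B,C$ and $y_j$ is at $q_j$ for each $j$.
\end{lem}

\begin{proof}
The traversal of the tree has fewer than $2n$ times, and $\rho(y_j)=\lambda(y_j)+1$. So there is a function $f$ on the times with $f(\lambda(y_j))=f(\rho(y_j))=j$ for each $j$, which increases by at least $1/(2n)$ between any other two consecutive times. Times that belong to different vertices receive values at least $1/(2n)$ apart, in the same order. By (P1)--(P3), $(f\circ\lambda,f\circ\rho)$ is a layout with gap $1/(2n)$. Now apply Lemma~\ref{lem:draw}.
\end{proof}

For embeddings with mapping we have to choose the vertices from a prescribed set. This costs almost nothing.

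\begin{thm}\label{thm:convex}
Let $G$ be an $n$-vertex planar graph and let $S\subseteq V(G)$. There is a sequence $Y$ of at least $|S|/2-1$ distinct vertices of $S$ with the following property. For every subsequence $(y_1,\dots,y_k)$ of $Y$, or of the reverse of $Y$, the graph $G$ has a drawing with $y_j$ at $q_j$ for each $j$.
\end{thm}

\begin{proof}
If $|S|\le3$, a sequence of at most one vertex suffices. So assume that $|S|\ge4$ and that $G$ is a plane triangulation. We first remove the inner vertices outside $S$, as in the usual proof of F\'ary's theorem.

Let $v$ be such a vertex, with neighbours $u_0,\dots,u_{d-1}$ in counterclockwise order. These induce a $2$-connected outerplanar graph, which has a vertex of degree two, say $u_0$. Delete $v$ and add the edges $u_0u_j$ for $2\le j\le d-2$. The result is a plane triangulation.

Every drawing of it with this embedding extends to a drawing of $G$ without moving any vertex. Indeed, the open half-planes to the left of the directed edges $u_{d-1}u_0$ and $u_0u_1$ meet in a non-empty cone with apex $u_0$. Put $v$ in this cone, close to $u_0$. Then $vu_{d-1}u_0$ and $vu_0u_1$ are counterclockwise. So is $vu_ju_{j+1}$ for $1\le j\le d-2$, since it is close to the face $u_0u_ju_{j+1}$. Hence ($*$) applies.

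Repeating this step leaves a triangulation $G'$ whose vertex set consists of $S$ and the three outer vertices. By Lemma~\ref{lem:leaves}, $G'$ has a cover tree with at least $|S|/2-1$ leaves. They are inner vertices, so they belong to $S$. Let $Y$ list them from left to right. For a subsequence of $Y$, apply Lemma~\ref{lem:convex} to $G'$ and extend the drawing to $G$. Reflecting the embedding and exchanging the names $a$ and $b$ gives the same tree with the opposite left-to-right order, which handles the reverse of $Y$.
\end{proof}

\section{Universal Point Subsets}\label{sec:ups}

A point set is \emph{universal} for $n$-vertex planar graphs if each of them has a drawing on it. Such a set needs at least $(1.293-o(1))n$ points~\cite{sss}, and Gordon~\cite{gordon} recently constructed one with $n^{1+o(1)}$ points. Angelini \etal~\cite{ups} reversed the containment. They call $P$ a \emph{universal point subset} if every $n$-vertex planar graph has a drawing in which every point of $P$ is a vertex.

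Angelini \etal\ found a universal point subset of size $\lceil\sqrt n\rceil$. Dujmovi\'c~\cite{utility} proved that every set of at most $\sqrt{n/2}$ points is one, and left open whether size $n^{1/2+\epsilon}$ can be reached for some $\epsilon>0$. In fact linear size can be reached.

\begin{thm}\label{thm:ups}
For every $n\ge4$ there is a universal point subset of size $\lceil n/2\rceil+2$ for $n$-vertex planar graphs.
\end{thm}

\begin{proof}
Take $\{A,B,C,q_1,\dots,q_k\}$ with $k=\lceil n/2\rceil-1$. Given an $n$-vertex planar graph, triangulate it, use Lemma~\ref{lem:leaves} to find $k$ leaves, and apply Lemma~\ref{lem:convex}.
\end{proof}

The constant $1/2$ cannot be replaced by $1-o(1)$. The proof counts graphs, as do the lower bounds for universal point sets in~\cite{kurowski,chk}, and it uses the three five-vertex graphs of Cardinal \etal~\cite{chk}. We arrange copies of them around a single vertex, which limits the effect of the vertices that are placed freely.

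\begin{thm}\label{thm:upsupper}
For all sufficiently large $n$, every universal point subset for $n$-vertex planar graphs has fewer than $0.98n$ points.
\end{thm}

\begin{proof}
Let $m=\lfloor(n-2)/3\rfloor$. Take a cycle $x_0,\dots,x_{m-1}$, with indices modulo $m$, and two further vertices $z,z'$ adjacent to the whole cycle. For each $i$, choose a side $e_i$ of the face $\Delta_i=zx_ix_{i+1}$. Insert in this face a vertex $u_i$ adjacent to its three corners, and a vertex $u_i'$ adjacent to $u_i$ and to both ends of $e_i$. The result is a triangulation. Add at most two isolated vertices to reach $n$ vertices. This defines $3^m$ labelled graphs on a common vertex set.

Suppose that $P$ is a universal point subset with $n-h$ points, where $h\le n/50$. For each of the $3^m$ graphs, fix a drawing that uses all of $P$.

A triangulation has a unique embedding in the sphere, up to reflection. So in each drawing there is an index $j$ such that, for all $i\ne j$, the face $\Delta_i$ is bounded and contains $u_i$ and $u_i'$. For these $i$, the vertex $u_i'$ is inside the triangle formed by $u_i$ and $e_i$. Hence the line $u_iu_i'$ strictly separates the ends of $e_i$. Moreover, a ray from $z$ that starts at $x_{j+1}$ and rotates in the appropriate direction meets
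\begin{equation}\label{eq:sweep}
x_{j+1},\ \{u_{j+1},u'_{j+1}\},\ x_{j+2},\ \dots,\ \{u_{j-1},u'_{j-1}\},\ x_j
\end{equation}
in this order. At most six vertices are missing from this list. Record the following data about the drawing:
\begin{enumerate}[noitemsep]
\item[(a)] the set $W$ of the $h$ vertices that are not in $P$;
\item[(b)] the index $j$, and the points of $P$ occupied by the vertices missing from~\eqref{eq:sweep};
\item[(c)] the direction of rotation, and a first remaining point of $P$ met by the ray;
\item[(d)] the cell, of any dimension, that contains $z$ in the arrangement formed by the lines through two points of $P$ and the horizontal and vertical lines through the points of $P$.
\end{enumerate}
There are at most $\binom nh n^{O(1)}$ different records.

Item (d) determines the angular order of $P$ around $z$. Call $i\ne j$ \emph{intact} if none of $x_i,u_i,u_i',x_{i+1}$ is in $W$. By~\eqref{eq:sweep}, for each intact $i$ the record determines the positions of $x_i$ and $x_{i+1}$ and the pair of positions of $u_i$ and $u_i'$. By (d) it also determines the position of $z$ relative to the line $u_iu_i'$. A line strictly separates the ends of at most two sides of a triangle, so the record leaves at most two choices for $e_i$. At most $2h+1$ indices are not intact. Therefore
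\[
3^m\le\binom nh\,n^{O(1)}\,2^m\,(3/2)^{2h+1}.
\]
For $h\le n/50$, the entropy bound gives $\binom nh\le2^{0.142n}$, whereas $(3/2)^{m-2h-1}\ge2^{0.171n-O(1)}$. This is a contradiction for large $n$.
\end{proof}

\section{(Partial) Simultaneous Geometric Embeddings}\label{sec:sge}

Simultaneous embedding problems come in two versions, according to whether the correspondence between the vertices of the graphs is chosen freely or is prescribed. We show that the first version has linear bounds and that the second does not.

\subsection{Without Mapping}

Planar graphs $G_1$ and $G_2$ with $|V(G_1)|\ge|V(G_2)|$ have a \emph{geometric simultaneous embedding with no mapping} if both have drawings on one set of $|V(G_1)|$ points. Bra{\ss} \etal~\cite{brass} proved that two graphs of the same size have such an embedding if one of them is outerplanar. In the other direction, there are collections of $n$-vertex planar graphs with no common set of $n$ points. Their size has been reduced from $7393$~\cite{chk} to $49$~\cite{sss} and then to $30$~\cite{steiner}.

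Angelini \etal~\cite{aefg} asked for the largest $k$ such that every $n$-vertex planar graph and every $k$-vertex planar graph have a geometric simultaneous embedding with no mapping. Dujmovi\'c~\cite{utility} proved that every $k\le\sqrt{n/2}$ is possible. Linear bounds were known for the relaxation in which edges are curves and common edges are drawn identically. For that problem Angelini \etal~\cite{aefg} obtained $n/2$, which Bose \etal~\cite{cds} improved to $11n/21$. We obtain $n/2$ with straight edges.

\begin{thm}\label{thm:main}
Let $n\ge4$ and $k\le\lceil n/2\rceil+2$. If $G_1$ and $G_2$ are planar graphs with $n$ and $k$ vertices, respectively, then they have a geometric simultaneous embedding with no mapping. More generally, this holds for $k\le\ell+3$ whenever some triangulation of $G_1$ has a cover tree with $\ell$ leaves.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:leaves} it suffices to prove the second statement. Replace $G_1$ with the given triangulation. If $k\le3$, draw $G_2$ on the outer vertices of any drawing of $G_1$. Otherwise triangulate $G_2$, choose any canonical ordering of it, and let $F$ be its cover tree with the root deleted. The nodes of $F$ are the $k-3\le\ell$ inner vertices of $G_2$.

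Apply Lemma~\ref{lem:forest} to $F$ and to the set of all inner vertices of $G_1$. We get a layout $(s,t)$ for $G_1$ and an injection $\phi$ such that $s\circ\phi$ and $t\circ\phi$ represent $F$.

The pair $(s\circ\phi,t\circ\phi)$ is a layout for $G_2$. To check this, apply (P1)--(P3) to $G_2$. If $u<_s v$, then $u$ precedes $v$ in the preorder of $F$. If $u<_t v$, then $u$ precedes $v$ in the postorder. If $u\po v$, then $u$ precedes $v$ in both, so both functions increase from $u$ to $v$, and so does their sum.

Now apply Lemma~\ref{lem:draw} to both graphs with the same sufficiently large $M$. Both drawings have outer triangle $ABC$, and each inner vertex $v$ of $G_2$ is at the same point as the vertex $\phi(v)$ of $G_1$.
\end{proof}

The second statement also answers the question of Bra{\ss} \etal\ when one of the graphs belongs to a class that properly contains the outerplanar graphs.

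\begin{cor}
Let $G_1$ and $G_2$ be $n$-vertex planar graphs, and suppose that $G_1$ becomes outerplanar when one vertex is deleted. Then they have a geometric simultaneous embedding with no mapping.
\end{cor}

\begin{proof}
We may assume that $n\ge4$. Let $G_1-c$ be outerplanar. Complete it to a maximal outerplanar graph, and join $c$ to all other vertices. A maximal outerplanar graph can be built from an outer edge $ab$ by repeatedly adding a vertex adjacent to both ends of a boundary edge other than $ab$. This order, followed by $c$, is a canonical ordering with $n-3$ leaves. Apply Theorem~\ref{thm:main}.
\end{proof}

Two $n$-vertex graphs have a \emph{$k$-partial simultaneous geometric embedding with no mapping} if they have drawings with at least $k$ points in common. The known bound for planar graphs was $\sqrt n$~\cite{ups,utility}. Theorem~\ref{thm:ups} raises it to $\lceil n/2\rceil+2$, for any number of graphs. In particular, every two $n$-vertex planar graphs, $n\ge4$, have drawings on a common set of at most $3n/2-2$ points.

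\subsection{With Mapping}

Planar graphs $G_1,\dots,G_p$ on the same vertex set have a \emph{$k$-partial simultaneous geometric embedding with mapping} ($k$-PSGE) if they have drawings in which each of some $k$ vertices occupies the same point in all $p$ drawings. (The remaining vertices can be moved to distinct points by a small perturbation.) Evans \etal~\cite{evans} introduced this notion. Linear bounds are known for two trees~\cite{evans} and for two outerplanar graphs~\cite{barba}. For two planar graphs, the untangling theorem of~\cite{untangle} gives $\Omega(n^{1/4})$. For $p$ planar graphs, Dujmovi\'c~\cite{utility} obtained $\Omega(n^{1/4^{p-1}})$. Using Theorem~\ref{thm:convex} in her argument saves a square root for each additional graph.

\begin{thm}\label{thm:psge}
For each fixed $p\ge2$, any $p$ planar graphs on the same $n$ vertices have an $\Omega(n^{1/2^{p-1}})$-PSGE. In particular, any two have an $\Omega(\sqrt n)$-PSGE.
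\end{thm}

\begin{proof}
Let $Y_1$ be the sequence given by Theorem~\ref{thm:convex} for $G_1$ and the whole vertex set, and let $S_1$ be its set of terms. For $i=2,\dots,p$, apply Theorem~\ref{thm:convex} to $G_i$ and $S_{i-1}$ to obtain a sequence $Y_i$. By the Erd\H{o}s--Szekeres theorem~\cite{es}, there is a set $S_i$ of at least $\sqrt{|Y_i|}$ terms of $Y_i$ whose order in $Y_i$ is the same as, or the reverse of, their order in $Y_1$.

We have $|S_1|\ge n/2-1$ and $|S_i|^2\ge|S_{i-1}|/2-1$, so $|S_p|=\Omega(n^{1/2^{p-1}})$. List $S_p$ as $y_1,\dots,y_k$ in the order of $Y_1$. For each $i$ this is a subsequence of $Y_i$ or of its reverse. Hence each $G_i$ has a drawing with $y_j$ at $q_j$ for all $j$.
\end{proof}

The linear bounds for trees and outerplanar graphs do not extend to planar graphs. The proof uses the observation of Ravsky and Verbitsky~\cite{rv} that a line through a drawing of a triangulation determines a cycle in the dual graph.

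\begin{thm}\label{thm:psgeupper}
For infinitely many $n$ there are two planar graphs on the same $n$ vertices for which every $k$-PSGE has $k=O(n^{0.993})$.
\end{thm}

\begin{proof}
Gr\"unbaum and Walther~\cite{gw} constructed, for infinitely many $m$, a $3$-connected cubic planar graph with $m$ vertices in which every cycle has length $O(m^{0.986})$. Let $H$ be its dual, a triangulation with faces $f_1,\dots,f_m$ and $m/2+2$ vertices.

Our graphs have vertex set $V(H)\cup\{1,\dots,m\}^2$, so $n\ge m^2$. To obtain $G_1$, insert each vertex $(i,j)$ into the face $f_i$ of $H$ and triangulate. To obtain $G_2$, insert $(i,j)$ into $f_j$ and triangulate.

Consider any drawings of $G_1$ and $G_2$. In the drawing of $G_1$, every face $f_i$ of $H$ but one is an open triangle $\Delta_i$. These triangles are disjoint, and by uniqueness of the embedding $\Delta_i$ contains all the vertices $(i,j)$. Define $\Delta'_j$ in the same way from the drawing of $G_2$. Set aside the $O(m)$ vertices that belong to $H$ or lie in one of the two unbounded faces. If any other vertex $(i,j)$ has the same position in both drawings, then $\Delta_i\cap\Delta'_j\ne\emptyset$. In that case either $\Delta'_j\subseteq\Delta_i$, or a side of $\Delta_i$ meets $\Delta'_j$.

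The first alternative holds for at most one $i$ for each $j$. For the second, consider any line. It can be shifted slightly so that it avoids all vertices and still meets every open triangle $\Delta'_j$ that it met before. The triangles it then meets, together with the unbounded face, form a cycle in the dual of $H$. So each of the at most $3m$ sides of the triangles $\Delta_i$ meets $O(m^{0.986})$ triangles $\Delta'_j$. Altogether $k=O(m^{1.986})=O(n^{0.993})$.
\end{proof}

\section{Conclusion}

The leaves of a cover tree give linear bounds for problems where free sets cannot. They determine, up to a factor of two, both the largest universal point subset and the largest $k$ in the question of Angelini \etal~\cite{aefg}.

We have not settled the case $k=n$, which is the question of Bra{\ss} \etal\ Our proof uses only leaves, and the difficulty in using more is visible in Case~1 of Lemma~\ref{lem:forest}. A vertex of $Z$ has one coordinate fixed by each of the two subproblems, so no freedom remains to match it with a vertex of the second graph. It is also open to find the right constant between Theorems~\ref{thm:ups} and~\ref{thm:upsupper}, and the right exponent between Theorems~\ref{thm:psge} and~\ref{thm:psgeupper}.

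\end{document}
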